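\documentclass[11pt]{article}
\usepackage{amsmath,latexsym,amssymb}
\numberwithin{equation}{section}
\newcommand{\leqst}{\leq_{\mathrm{st}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\nm}{\mathrm{nm}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}

\begin{document}
\title{Stochastic ordering of classical multivariate discrete distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klenke and Mattner found seven types of pairs of classical distributions on $\N_0$ whose stochastic ordering is decided by their extreme tails. For each type we prove such a characterization on $\N_0^d$, for every $d$, with the coordinatewise order. For instance, two multinomial distributions with $p\neq0$ satisfy $b_{m,p}\leqst b_{n,q}$ if and only if $m\leq n$ and $(1-p(S))^m\geq(1-q(S))^n$ for every set $S$ of coordinates. It follows that an i.i.d.\ sample of size $n$ from $\nu$ can be made to contain an i.i.d.\ sample of size $m\leq n$ from $\mu$ if and only if $\mu(A)^m\geq\nu(A)^n$ for all events $A$. Two of the hypergeometric cases assume enough white balls and restrict the sample sizes; examples show that the latter restrictions cannot be dropped.

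The main tool is a criterion, in terms of generating functions, under which void probabilities decide the stochastic order. It also covers Rayleigh measures versus FKG measures, with no symmetry assumed. In dimension one, we characterize the order for arbitrary hypergeometric and binomial pairs by adding one inequality to the tail conditions.
\end{abstract}

\section{Introduction}
\subsection{Stochastic Ordering of Random Vectors}
Equip $\N_0^d$ with the coordinatewise order. A set $U\subset\N_0^d$ is \emph{increasing} if $x\in U$ and $x\leq y$ imply $y\in U$. For distributions $P$ and $Q$ on $\N_0^d$, one writes
$$P\leqst Q\quad\iff\quad P(U)\leq Q(U)\quad\mbox{for all increasing }U.$$
By Strassen's theorem \cite{Strassen}, this holds exactly when there is a coupling of $X\sim P$ and $Y\sim Q$ with $X\leq Y$. The order is preserved by weak limits, mixtures, convolutions and increasing maps; see \cite{ShakedShanthikumar}. The words increasing and decreasing are always meant in the weak sense.

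Let $[d]=\{1,\ldots,d\}$. For $x,z\in[0,\infty)^d$ and $S\subset[d]$, put $x(S)=\sum_{i\in S}x_i$ and $|x|=x([d])$, and write $x\cdot z$ for the scalar product and $xz$ for the coordinatewise product. The unit vectors are $e_1,\ldots,e_d$, and $\one=(1,\ldots,1)$. The multinomial distribution $b_{n,p}$, the Poisson distribution $\Poi_\lambda$ and the negative multinomial distribution $\nm_{r,\theta}$ have the generating functions
$$(1-|p|+p\cdot z)^n,\qquad e^{\lambda\cdot z-|\lambda|},\qquad(1+|\theta|-\theta\cdot z)^{-r}.$$
Here $n\in\N_0$, $r>0$ and $p,\lambda,\theta\in[0,\infty)^d$ with $|p|\leq1$. For $d=1$, $\nm_{r,\theta}$ is negative binomial with success probability $1/(1+\theta)$. Finally, let an urn hold $B_i$ balls of colour $i\in[d]$ and $W$ white balls, $N=|B|+W$ in all. The colour counts in $m\leq N$ draws without replacement have the hypergeometric distribution
$$\hyp_{B,W,m}(\{x\})=\binom{W}{m-|x|}\prod_{i=1}^d\binom{B_i}{x_i}\Big/\binom Nm.$$
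We want to read off from the parameters when two of these distributions are ordered.

\subsection{The Tail Conditions}
First let $d=1$, and let $k_*$ and $k^*$ be the end points of the support of $P+Q$. If $k^*<\infty$, then $P\leqst Q$ forces
\begin{equation}\label{Eends}
P(\{k_*\})\geq Q(\{k_*\})\quad\mbox{and}\quad P(\{k^*\})\leq Q(\{k^*\}).
\end{equation}
Klenke and Mattner \cite[Theorem 1]{KM} proved that these conditions, with a limiting version for $k^*=\infty$, are sufficient in seven classical cases. In each case they make the weights of $P$ and $Q$ cross at most once.

For $d\geq2$ the increasing sets do not form a chain, and there is a left tail for every set of coordinates. We say that $(P,Q)$ satisfies the \emph{left tail condition} if the void probabilities are ordered:
\begin{equation}\label{Eleft}
P(\{x:x(S)=0\})\geq Q(\{x:x(S)=0\})\quad\mbox{for all }S\subset[d].
\end{equation}
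This is necessary for $P\leqst Q$, because $\{x:x(S)\geq1\}$ is increasing. Our right tail conditions concern the largest values of a single $x_i$ or of $|x|$, and we list them case by case.

\subsection{Main Results}
\begin{theorem}\label{T1}
Let $d,m,n\in\N$. For each pair below, the displayed conditions, imposed for all $S\subset[d]$ and all $i\in[d]$, are necessary and sufficient for $P\leqst Q$.

\textbf{(a) Multinomial distribution.} $P=b_{m,p}$, $Q=b_{n,q}$ with $p\neq0$.\\
Left tail condition:
\begin{equation}\label{EaL}(1-p(S))^m\geq(1-q(S))^n.\end{equation}
Right tail condition:
\begin{equation}m\leq n.\end{equation}

\textbf{(b) Negative multinomial distribution.} $P=\nm_{r,\theta}$, $Q=\nm_{s,\eta}$.\\
Left tail condition:
\begin{equation}(1+\theta(S))^{r}\leq(1+\eta(S))^{s}.\end{equation}
Right tail condition:
\begin{equation}\theta_i\leq\eta_i.\end{equation}

\textbf{(c) Hypergeometric distribution.} $P=\hyp_{B,W,m}$, $Q=\hyp_{B',W',m}$ with $W,W'\geq m$ and urn sizes $N,N'$.\\
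Left tail condition:
\begin{equation}\label{EcL}
\binom{N-B(S)}m\Big/\binom Nm\geq\binom{N'-B'(S)}m\Big/\binom{N'}m.
\end{equation}
Right tail condition:
\begin{equation}\label{EcR}
B_i\wedge m\leq B_i'\wedge m\quad\mbox{and}\quad
\binom{B_i}m\Big/\binom Nm\leq\binom{B_i'}m\Big/\binom{N'}m.
\end{equation}

\textbf{(d) Hypergeometric versus multinomial.} $P=\hyp_{B,W,m}$, $Q=b_{n,q}$ with $W\geq m$ and $n\geq m$.\\
Left tail condition:
\begin{equation}\label{EdL}
\binom{N-B(S)}m\Big/\binom Nm\geq(1-q(S))^n.
\end{equation}

\textbf{(e) Multinomial versus hypergeometric.} $P=b_{m,p}$, $Q=\hyp_{B,W,m}$.\\
Right tail condition:
\begin{equation}\label{EeR}
p_i^m\leq\binom{B_i}m\Big/\binom Nm.
\end{equation}

\textbf{(f) Multinomial versus Poisson.} $P=b_{n,p}$, $Q=\Poi_\lambda$.\\
Left tail condition:
\begin{equation}(1-p(S))^n\geq e^{-\lambda(S)}.\end{equation}

\textbf{(g) Poisson versus negative multinomial.} $P=\Poi_\lambda$, $Q=\nm_{r,\theta}$.\\
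Left tail condition:
\begin{equation}e^{-\lambda(S)}\geq(1+\theta(S))^{-r}.\end{equation}
\end{theorem}

Necessity is quickly settled. Each left tail condition is \eqref{Eleft} written out. In (a), the event $|x|\geq m$ has positive probability under $P$. In (b), the generating functions of the $i$th marginals have radii of convergence $1+1/\theta_i$ and $1+1/\eta_i$. In (c) and (e), compare the largest possible values of $x_i$ and the probabilities of $x_i\geq m$. Only sufficiency remains to be proved.

These arguments use nothing but the laws of the sums $x(S)$. So in all seven cases, for $X\sim P$ and $Y\sim Q$, the theorem gives
\begin{equation}\label{Esums}
X\leqst Y\quad\iff\quad X(S)\leqst Y(S)\quad\mbox{for all }S\subset[d].
\end{equation}
Few sets $S$ may need checking. For $m\leq n$, condition \eqref{EaL} reads $p(S)\leq\psi(q(S))$ with the concave increasing function $\psi(u)=1-(1-u)^{n/m}$. Writing $\psi$ as the infimum of its tangents, we need only the sets $\{i:p_i>tq_i\}$, $t\geq0$, which maximize $p(S)-tq(S)$. At most $d$ of them are nonempty.

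Without the assumptions on the sample sizes in (c) and (d), even \eqref{Esums} fails for $d=2$. Let $U=\{x:x_1\geq1,\,x_2\geq1\}$. For $P=\hyp_{(1,1),13,13}$ and $Q=\hyp_{(50,50),3,3}$, the probabilities of $x_i=0$ are $2/15$ and $0.1324\ldots$. The totals are ordered as well, since $P(|x|=0)=1/105>Q(|x|\leq1)$. Yet
$$P(U)=26/35=0.742\ldots>0.735\ldots=Q(U).$$
Likewise, $P=\hyp_{(1,1),14,14}$ and $Q=b_{3,(1/2,1/2)}$ have ordered sums, but $P(U)=91/120>3/4=Q(U)$. We do not know whether the assumptions $W,W'\geq m$ can be omitted.

As (a) holds for every $d$, it extends to general sample spaces.

\begin{theorem}\label{T2}
Let $\mu,\nu$ be probability measures on a standard Borel space and let $1\leq m\leq n$. The following are equivalent.
\begin{itemize}
\item[(i)] There is a coupling of $(X_1,\ldots,X_m)\sim\mu^{\otimes m}$ and $(Y_1,\ldots,Y_n)\sim\nu^{\otimes n}$ such that almost surely $X_k=Y_{\sigma(k)}$ for all $k$, with a random injection $\sigma:[m]\to[n]$.
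\item[(ii)] $\mu(A)^m\geq\nu(A)^n$ for all measurable $A$.
\end{itemize}
\end{theorem}

For example, let $\nu$ and $\mu$ be exponential with rates $1$ and $n/m$. Then (ii) holds with equality for $A=(t,\infty)$, and hence for all $A$ by the Neyman--Pearson lemma. Rejection sampling extracts from $Y_1,\ldots,Y_n$ a $\mu$-sample whose size has mean $m$. By Theorem~\ref{T2}, the size $m$ can be had with certainty.

Our last result concerns $d=1$. In \cite{KM}, two hypergeometric laws are compared under a side condition on their parameters, and $b_{n,p}\leqst\hyp_{B,W,m}$ is decided only for $n=m$. One more inequality removes both restrictions.

\begin{theorem}\label{T3}
Let $d=1$, and let each of $P,Q$ be hypergeometric, or binomial with success probability in $(0,1)$. Put $\delta(k)=P(\{k\})-Q(\{k\})$. Let $k_0$ be the largest $k$ such that $\delta(k)<0<\delta(j)$ for some $j>k$. Then $P\leqst Q$ if and only if \eqref{Eends} holds and, whenever $k_0$ exists,
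\begin{equation}\label{Emiddle}
P(\{0,\ldots,k_0\})\geq Q(\{0,\ldots,k_0\}).
\end{equation}
\end{theorem}

Condition \eqref{Emiddle} is not redundant: $P=\hyp_{11,2,2}$ and $Q=\hyp_{3,2,3}$ satisfy \eqref{Eends}, but $k_0=1$ and $23/78<3/10$. An example with a binomial $P$ is in \cite[Section 2.1]{KM}.

The proofs use five methods.

\textbf{Method 1} lowers the arguments of the two generating functions, one coordinate at a time, while keeping their values equal. It leads to a general criterion, Proposition~\ref{Pmain}, and from there to (a), (b), (f), (g) and Theorem~\ref{T2}.

\textbf{Method 2} writes a hypergeometric vector as a vector of numbers of occupied boxes, which brings it within reach of that criterion. This gives (d), and (c) for $N\leq N'$.

\textbf{Method 3} differentiates along a path of urns with real parameters and gives (c) for $N>N'$.

\textbf{Method 4} replaces the parameters of independent trials by their geometric means and gives (e).

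\textbf{Method 5} counts the turning points of the likelihood ratio and gives Theorem~\ref{T3}.

\subsection{Organization of the Paper}
Section~\ref{Sreview} describes earlier work and the ideas we borrow from it. Sections~\ref{S2}--\ref{S6} take up the five methods in turn. The application to Rayleigh and FKG measures is in Section~\ref{SFKG}.

\subsection{A Review on Tail Criteria and Void Probabilities}\label{Sreview}
For $d=1$, Theorem~\ref{T1} is contained in \cite[Theorem 1]{KM}. As explained there, the binomial case also follows from work on Bernoulli convolutions by Proschan and Sethuraman \cite{PS} and by Ma \cite{Ma}. Yu \cite{Yu} reduced the stochastic order to a condition at the left end point when the likelihood ratio is log-concave. Belzunce, Mart\'inez-Riquelme and Pereda \cite{BMP} and Derbazi \cite{DerbaziA,DerbaziB} use weaker shape assumptions and obtain the hazard rate order too. All these results concern distributions on the line.

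On $\{0,1\}^d$, Liggett and Steif \cite[Theorem 1.3]{LiggettSteif} showed that an exchangeable FKG measure dominates the product measure of density $\rho$ if and only if its mass at $0$ is at most $(1-\rho)^d$. They have an analogous result for translation invariant downward FKG measures. Lyons and Steif \cite[Section 5]{LyonsSteif} determined the homogeneous product measures above and below a stationary determinantal process. In these results one measure is a product and the other has a symmetry. Proposition~\ref{Pmain} needs neither assumption.

For $m=1$, Theorem~\ref{T1}(a) is immediate, since only the increasing sets $\{x:x(S)\geq1\}$ matter. The corresponding case of Theorem~\ref{T2}, in which a single point is selected, is known on finite spaces from work on speculative decoding; see Khisti et al.\ \cite{Khisti} for $n=2$ and Hu et al.\ \cite{Hu} for general $n$. Convolution extends it to the case where $m$ divides $n$. We know of no earlier result for general $m$ and $n$.

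In Method 1, the treatment of the zeros of a submodular function is the standard uncrossing argument of polymatroid theory \cite{Edmonds}. Matching the values of the generating functions is akin to the total hazard construction \cite[Chapter 6]{ShakedShanthikumar}. Occupied boxes and continuous parameter paths are used in \cite{KM} for binomial laws, and Method 5 starts from a quadratic polynomial found there. Pairwise averaging, as in Method 4, is the usual device of majorization theory; compare \cite{PS}.

\section{Method 1: Separated Generating Functions}\label{S2}
We first prove that \eqref{Eleft} implies $P\leqst Q$ under a condition on second derivatives. Then we check this condition for specific pairs.

\subsection{A General Criterion}
Let $\CP$ be the set of distributions on $\N_0^d$ that have positive mass at $0$ and finite moments of all orders. For $P,Q\in\CP$, the generating functions are always called $g$ and $h$. They are positive and smooth on $[0,1]^d$. If $\partial_ig(z)>0$, let $P^{i,z}$ be the distribution with generating function $u\mapsto(\partial_ig)(zu)/\partial_ig(z)$. With $z^x=\prod_jz_j^{x_j}$, its weights are
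\begin{equation}\label{Epalm}
P^{i,z}(\{x\})=(x_i+1)\,P(\{x+e_i\})\,z^x/\partial_ig(z).
\end{equation}
Thus $P^{i,z}$ is the reduced Palm distribution at $i$ of the $z$-tilt of $P$.

\begin{definition}
A pair $(P,Q)\in\CP^2$ is \emph{separated} if there is a concave $C^2$ function $\varphi:(0,1]\to\R$ with $\varphi'>0$ such that, for all $i,j\in[d]$,
\begin{equation}\label{Esep}
\partial_i\partial_j(\varphi\circ g)\leq0\leq\partial_i\partial_j(\varphi\circ h)\quad\mbox{on }[0,1]^d.
\end{equation}
If $P$ and $Q$ both live on $\{0,1\}^d$, we require \eqref{Esep} only for $i\neq j$.

A class $\CC\subset\CP^2$ is \emph{hereditary} if $(P^{i,z},Q^{i,w})\in\CC$ whenever $(P,Q)\in\CC$ and $z,w\in[0,1]^d$ satisfy $g(z)=h(w)$, $\partial_ig(z)>0$ and $\partial_ih(w)>0$.
\end{definition}

The function $\varphi$ may vary from pair to pair.

\begin{proposition}\label{Pmain}
Let $\CC$ be a hereditary class of separated pairs. If $(P,Q)\in\CC$ satisfies \eqref{Eleft}, then $P\leqst Q$.
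\end{proposition}
\textbf{Proof.} Let $z^S$ denote $z$ with the coordinates in $S$ set to $0$. Call a pair $(z,w)$ of points of $[0,1]^d$ \emph{admissible} if
$$g(z)=h(w)\quad\mbox{and}\quad g(z^S)\geq h(w^S)\quad\mbox{for all }S\subset[d].$$
Condition \eqref{Eleft} says that $(\one,\one)$ is admissible.
\smallskip

\textbf{Step 1.} \emph{If $(z,w)$ is admissible, $\partial_ig(z)>0$ and $\partial_ih(w)>0$, then $(P^{i,z},Q^{i,w})$ satisfies \eqref{Eleft}.}

Fix $S$. If $P,Q$ live on $\{0,1\}^d$, then $\partial_ig$ and $\partial_ih$ do not depend on the $i$th coordinate, and we may assume $i\notin S$. In either case, \eqref{Esep} shows that $\varphi'(g)\,\partial_ig$ is decreasing and $\varphi'(h)\,\partial_ih$ is increasing in each coordinate in $S$. Since $\varphi'$ is decreasing, we obtain
$$\frac{\partial_ig(z^S)}{\partial_ig(z)}\geq\frac{\varphi'(g(z))}{\varphi'(g(z^S))}\geq\frac{\varphi'(h(w))}{\varphi'(h(w^S))}\geq\frac{\partial_ih(w^S)}{\partial_ih(w)}.$$
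The outer terms are the void probabilities of $S$ under $P^{i,z}$ and $Q^{i,w}$.
\smallskip

\textbf{Step 2.} \emph{Let $(z,w)$ be admissible. Assume that $J=\{j:z_j>0\}$ is nonempty and that $g(z^{\{j\}})<g(z)$ for all $j\in J$. Then there are $i\in J$, $\varepsilon>0$ and a $C^1$ curve of admissible pairs $(z(t),w(t))$, $0\leq t\leq\varepsilon$, starting at $(z,w)$, along which only the $i$th coordinates move, $\partial_ig$ and $\partial_ih$ are positive, and}
\begin{equation}\label{Ecurve}
g(z(t))=h(w(t))=g(z)-t.
\end{equation}

For any $i\in J$ we have $h(w^{\{i\}})\leq g(z^{\{i\}})<g(z)=h(w)$. Hence $w_i>0$, and as functions of the $i$th coordinate alone, $g$ and $h$ are nonconstant power series with nonnegative coefficients. Their derivatives are positive on $(0,z_i]$ and $(0,w_i]$. So \eqref{Ecurve} defines a $C^1$ curve for small $t$. We have to choose $i$ such that it stays admissible. Put
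$$D_t(S)=\varphi\big(g(z(t)^S)\big)-\varphi\big(h(w(t)^S)\big).$$
Then $D_t(\emptyset)=0$, and $D_0\geq0$ does not depend on $i$. Integrating the mixed derivatives in \eqref{Esep} shows that $D_t$ is submodular:
\begin{equation}\label{Esub}
D_t(S)+D_t(T)\geq D_t(S\cup T)+D_t(S\cap T).
\end{equation}
Call $S\subset J$ \emph{tight} if $D_0(S)=0$. By \eqref{Esub}, the intersection of two tight sets is tight. If there is a nonempty tight set, fix a minimal one $T$ and choose $i\in T$. Otherwise choose any $i\in J$. For nonempty $S\subset J$ there are three cases.

\emph{Case 1.} If $i\in S$, then $D_t(S)=D_0(S)\geq0$.

\emph{Case 2.} If $S$ is not tight, then $D_t(S)>0$ for small $t$ by continuity.

\emph{Case 3.} If $S$ is tight and $i\notin S$, then $S\cap T$ is a tight proper subset of $T$ and hence empty. By \eqref{Esub} and Case 1,
$$D_t(S)\geq D_t(S\cup T)-D_t(T)=D_0(S\cup T)-D_0(T)\geq0.$$

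Finally, for arbitrary $S\subset[d]$ and small $t$,
$$g(z(t)^S)=g(z(t)^{S\cap J})\geq h(w(t)^{S\cap J})\geq h(w(t)^S).$$

\textbf{Step 3.} Write $U_k=\{x\in U:|x|\leq k\}$. We show by induction on $k$ that
\begin{equation}\label{Eind}
P(U_k)\leq Q(U)
\end{equation}
for all increasing $U$ and all $(P,Q)\in\CC$ satisfying \eqref{Eleft}. The proposition follows as $k\to\infty$. If $0\in U$, then $Q(U)=1$, so assume $0\notin U$. Then $U_0$ is empty, which settles $k=0$. For $k\geq1$, define
$$\Phi(z)=\sum_{x\in U_k}P(\{x\})z^x,\qquad\Psi(w)=\sum_{x\in U}Q(\{x\})w^x.$$
The set $\CK$ of admissible pairs with $\Psi(w)-\Phi(z)\leq Q(U)-P(U_k)$ is compact and contains $(\one,\one)$. Choose $(z,w)\in\CK$ with $|z|$ minimal, and suppose $z\neq0$.

If $z_j>0$ and $g(z^{\{j\}})=g(z)$ for some $j$, then all terms $P(\{x\})z^x$ with $x_j\geq1$ vanish. Thus $(z^{\{j\}},w)\in\CK$, contrary to minimality. Hence Step 2 applies. With $i$ as chosen there, $V=\{x\in\N_0^d:x+e_i\in U\}$ is increasing, and by \eqref{Epalm} we have, along the curve,
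$$\partial_i\Phi=P^{i,z(t)}(V_{k-1})\,\partial_ig,\qquad\partial_i\Psi=Q^{i,w(t)}(V)\,\partial_ih.$$
Together with \eqref{Ecurve}, this gives
$$\frac{d}{dt}\big[\Psi(w(t))-\Phi(z(t))\big]=P^{i,z(t)}(V_{k-1})-Q^{i,w(t)}(V).$$
The pair on the right belongs to $\CC$ and satisfies \eqref{Eleft} by Step 1. By the induction hypothesis, the derivative is at most $0$. So the curve stays in $\CK$, while $|z(t)|<|z|$ for $t>0$. This again contradicts minimality.

Therefore $z=0$. As $\Phi(0)=0$, we get $Q(U)-P(U_k)\geq\Psi(w)\geq0$, which is \eqref{Eind}.\qed

\subsection{Proof of Theorem~\ref{T1}(a): Multinomial Distributions}\label{Sa}
With Section~\ref{S3} in mind, we work with a larger family. Let $F$ be a real polynomial with positive leading coefficient and only real zeros; positive constants are allowed. Let $a$ be larger than all zeros and let $p\in[0,\infty)^d$. The polynomial $t\mapsto F(a+t)$ has nonnegative coefficients and $F(a)>0$. Hence
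$$z\mapsto F(a+p\cdot z)/F(a+|p|)$$
is the generating function of a distribution $M_{F,a,p}\in\CP$. If $F$ is not constant, then by Rolle's theorem $F'$ and $a$ satisfy the same assumptions. Whenever the left side is defined, we have
\begin{equation}\label{EM}
(M_{F,a,p})^{i,z}=M_{F',a,pz}.
\end{equation}
For $|p|<1$, the choice $F(t)=t^m$, $a=1-|p|$ gives $b_{m,p}$.

\begin{lemma}\label{Lpoly}
If $\deg F\leq n$ and $(M_{F,a,p},b_{n,q})$ satisfies \eqref{Eleft}, then $M_{F,a,p}\leqst b_{n,q}$.
\end{lemma}
\textbf{Proof.} By \eqref{EM}, the class of all pairs $(M_{F,a,p},b_{n,q})$ with $n\in\N_0$, $\deg F\leq n$ and $|q|<1$ is hereditary. For $n=0$ we have $g=h=1$, and the pair is separated. For $n\geq1$, take $\varphi(u)=u^{1/n}$. Then $\varphi\circ h$ is affine. On $[a,\infty)$, the function $F^{1/n}$ is a geometric mean of $n$ positive affine functions, some possibly constant, and so it is concave. Since $p_ip_j\geq0$, \eqref{Esep} follows. Proposition~\ref{Pmain} proves the lemma for $|q|<1$.

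Let $|q|=1$ and $\varepsilon\in(0,1)$. Replacing $(a,p)$ by $(a+\varepsilon|p|,(1-\varepsilon)p)$ strictly increases every void probability of $M_{F,a,p}$ that is less than $1$. Hence \eqref{Eleft} still holds if we also replace $q$ by $(1-\varepsilon')q$ with $\varepsilon'\in(0,\varepsilon)$ small enough. Now let $\varepsilon\downarrow0$.\qed

\textbf{Proof of Theorem~\ref{T1}(a).} Condition \eqref{EaL} persists when $p$ is replaced by $(1-\varepsilon)p$. Lemma~\ref{Lpoly} with $F(t)=t^m$ gives $b_{m,(1-\varepsilon)p}\leqst b_{n,q}$, and we let $\varepsilon\downarrow0$.\qed

\subsection{Proof of Theorem~\ref{T1}(b): Negative Multinomial Distributions}
Differentiating the generating function gives
\begin{equation}\label{Enm}
(\nm_{r,\theta})^{i,z}=\nm_{r+1,\tilde\theta}\quad\mbox{with}\quad\tilde\theta=\theta z/(1+|\theta|-\theta\cdot z).
\end{equation}
So the pairs $(\nm_{r,\theta},\nm_{s,\eta})$ with $r\geq s$ form a hereditary class. For $\varphi(u)=-u^{-1/s}$, the function $\varphi\circ h$ is affine, and
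$$\varphi(g(z))=-(1+|\theta|-\theta\cdot z)^{r/s}$$
is a concave function of $\theta\cdot z$. Thus these pairs are separated, and Proposition~\ref{Pmain} settles the case $r\geq s$.

For $r<s$ we use the right tail condition. Couple standard gamma variables of shapes $r$ and $s$ such that $\Gamma_r\leq\Gamma_s$. Then $P$ and $Q$ are the mixtures of $\Poi_{\Gamma_r\theta}$ and $\Poi_{\Gamma_s\eta}$, and $\Gamma_r\theta\leq\Gamma_s\eta$. Hence $P\leqst Q$.\qed

\subsection{Proof of Theorem~\ref{T1}(f) and (g): Comparison with Poisson Distributions}
In (f) we may assume $|p|<1$, as in the proof of (a). We have $(\Poi_\lambda)^{i,z}=\Poi_{\lambda z}$. By \eqref{EM} and \eqref{Enm}, the pairs in (f), with $n=0$ allowed, and the pairs in (g) form hereditary classes. The logarithm of the generating function is affine for $\Poi_\lambda$, concave in $p\cdot z$ for $b_{n,p}$, and convex in $\theta\cdot z$ for $\nm_{r,\theta}$. So $\varphi=\log$ separates all these pairs, and Proposition~\ref{Pmain} applies.\qed

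\subsection{Proof of Theorem~\ref{T2}: Subsamples}
Under (i), if all $Y_k$ lie in $A$, then so do all $X_k$. This gives (ii).

Assume (ii). Identifying the space with a Borel subset of $[0,1]$, we regard $\mu$ and $\nu$ as measures on $[0,1]$. Let $\mu_l,\nu_l$ be their images under rounding down to a multiple of $2^{-l}$. The count vectors of samples from $\mu_l^{\otimes m}$ and $\nu_l^{\otimes n}$ are multinomial, and (ii) implies \eqref{EaL}. By Theorem~\ref{T1}(a), the counts can be coupled such that the first is at most the second. List the points of each sample in uniformly random order. This yields a coupling of $\mu_l^{\otimes m}$ and $\nu_l^{\otimes n}$ that is concentrated on the compact set
$$\bigcup_{\sigma}\big\{(x,y)\in[0,1]^{m+n}:\ x_k=y_{\sigma(k)}\mbox{ for all }k\big\},$$
where $\sigma$ runs through the injections $[m]\to[n]$. A weak limit point as $l\to\infty$ is concentrated on the same set and has marginals $\mu^{\otimes m}$ and $\nu^{\otimes n}$. Taking the first suitable $\sigma$ in a fixed enumeration gives (i).\qed

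\subsection{Rayleigh versus FKG Measures}\label{SFKG}
A distribution on $\{0,1\}^d$ is \emph{Rayleigh} if its generating function satisfies $g\,\partial_i\partial_jg\leq\partial_ig\,\partial_jg$ on $[0,\infty)^d$ for $i\neq j$. A distribution $Q$ on $\{0,1\}^d$ is \emph{FKG} if $Q(\{x\vee y\})Q(\{x\wedge y\})\geq Q(\{x\})Q(\{y\})$ for all $x,y$. Product measures have both properties.

\begin{corollary}\label{CFKG}
Let $P$ be Rayleigh and $Q$ be FKG, both with support $\{0,1\}^d$. Then $P\leqst Q$ if and only if \eqref{Eleft} holds.
\end{corollary}
\textbf{Proof.} Let $\CC$ consist of all pairs of a Rayleigh and an FKG measure whose supports contain, with any point, all smaller points. This property of the support is preserved by \eqref{Epalm}, and so is the FKG property. The Rayleigh property is preserved by scaling the variables, and also by $\partial_i$, because $\partial_ig=\lim_{z_i\to\infty}g/z_i$. Thus $\CC$ is hereditary.

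For $w\in(0,1]^d$, the distribution with weights $Q(\{x\})w^x/h(w)$ is FKG. By the FKG inequality \cite{FKG}, its coordinates are nonnegatively correlated. This means $\partial_i\partial_j\log h(w)\geq0$ for $i\neq j$, which extends to $[0,1]^d$ by continuity. Hence $\varphi=\log$ separates every pair in $\CC$, and Proposition~\ref{Pmain} applies.\qed

For example, the determinantal measure of a Hermitian matrix $K$ with spectrum in $(0,1)$ has full support and is Rayleigh \cite{BBL}. So it is dominated by the product measure with densities $q_i\in(0,1)$ if and only if $\det(I-K_S)\geq\prod_{i\in S}(1-q_i)$ for every principal submatrix $K_S$.

\section{Method 2: Occupied Boxes}\label{S3}
We now obtain the hypergeometric distributions as increasing images of the distributions $M_{F,a,p}$. From here on, let
$$F_m(t)=\binom tm=\frac{t(t-1)\cdots(t-m+1)}{m!}.$$

\subsection{A Representation of the Hypergeometric Distribution}
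Let $W\geq m$ and $B,C\in\N^d$. Take $C_i$ boxes of colour $i$, for $i\in[d]$. Let $\beta$ be the vector, indexed by the boxes, whose entry is $B_i/C_i$ at each box of colour $i$. Consider the increasing map $\N_0^{|C|}\to\N_0^d$ that counts the nonzero coordinates of each colour. Denote the image of $M_{F_m,W,\beta}$ under this map by $O^C_{B,W}$.

\begin{lemma}\label{Lbox}
We have $O^B_{B,W}=\hyp_{B,W,m}$. If $C\leq C'$, then
$$O^C_{B,W}\leqst O^{C'}_{B,W}\leqst M_{F_m,W,B}.$$
\end{lemma}
\textbf{Proof.} For $C=B$, identify the boxes with the coloured balls of the urn. Under $M_{F_m,W,\one}$, any $s$ given coordinates all vanish with probability $F_m(N-s)/F_m(N)$. This is also the probability that none of $s$ given balls is drawn. By inclusion--exclusion, the set of nonzero coordinates has the same law as the set of coloured balls drawn. This proves the first claim.

The generating function of $M_{F_m,W,\beta}$ arises from that of $M_{F_m,W,B}$ by substituting for $z_i$ the average of the variables of colour $i$. We can therefore generate $O^C_{B,W}$ as follows. Draw $K\sim M_{F_m,W,B}$, throw $K_i$ points independently and uniformly into the boxes of colour $i$, and count the occupied boxes. Given $K$, these counts are independent and bounded by the $K_i$. For a fixed number of points, the number of occupied boxes is stochastically increasing in the number of boxes \cite[Proposition 4.1]{KM}. The second claim follows.\qed

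\subsection{Proof of Theorem~\ref{T1}(d): Hypergeometric versus Multinomial}
Coordinates with $B_i=0$ vanish under $P$ and can be discarded, since the marginals of $Q$ are again multinomial. The left side of \eqref{EdL} is also the void probability of $S$ under $M_{F_m,W,B}$. So Lemmas~\ref{Lbox} and \ref{Lpoly} give $\hyp_{B,W,m}\leqst M_{F_m,W,B}\leqst b_{n,q}$.\qed

\subsection{Proof of Theorem~\ref{T1}(c) for $N\leq N'$}
Let $F$ be as in Section~\ref{Sa} and nonconstant, with zeros $\zeta_1\leq\ldots\leq\zeta_l$. It maps $(\zeta_l,\infty)$ onto $(0,\infty)$ and is convex there with $F'>0$. We write $F^{-1}$ for the inverse of this restriction.

\begin{lemma}\label{Lconvex}
For $c\in(0,1]$, the function $\tau(t)=F^{-1}(cF(t))$ is convex on $(\zeta_l,\infty)$.
\end{lemma}
\textbf{Proof.} The function $R(t)=F(t)/F'(t)=1/\sum_j(t-\zeta_j)^{-1}$ is concave, being a multiple of a harmonic mean of positive affine functions. Differentiating $\log F(\tau)=\log c+\log F(t)$ gives $\tau'=R(\tau)/R(t)$. Since $\tau\leq t$, we get $\tau''=R(\tau)\big(R'(\tau)-R'(t)\big)/R(t)^2\geq0$.\qed

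\begin{lemma}\label{Lsame}
If $a+|p|\leq b+|q|$ and $(M_{F,a,p},M_{F,b,q})$ satisfies \eqref{Eleft}, then $M_{F,a,p}\leqst M_{F,b,q}$.
\end{lemma}
\textbf{Proof.} Let $\CC$ be the class of all pairs $(M_{F,a,p},M_{F,b,q})$ with $a+|p|\leq b+|q|$, where $F$ varies too. For constant $F$ we have $g=h=1$, and there is nothing to check. Otherwise put
$$c=F(a+|p|)/F(b+|q|)\leq1,\qquad\varphi(u)=F^{-1}\big(uF(a+|p|)\big).$$
Then $\varphi$ is concave with $\varphi'>0$. Moreover $\varphi(g(z))=a+p\cdot z$ and $\varphi(h(w))=\tau(b+q\cdot w)$. By Lemma~\ref{Lconvex}, the pair is separated. If $g(z)=h(w)$, then
$$a+|pz|=\tau(b+|qw|)\leq b+|qw|.$$
So $\CC$ is hereditary by \eqref{EM}, and Proposition~\ref{Pmain} applies.\qed

\textbf{Proof of Theorem~\ref{T1}(c) for $N\leq N'$.} Discard the colours with $B_i=0$ by painting them white in the second urn. For $m\leq N-B_i$, the ratio
$$F_m(N-B_i)/F_m(N)=\prod_{j<m}\Big(1-\frac{B_i}{N-j}\Big)$$
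is increasing in $N$. Hence \eqref{EcL} with $S=\{i\}$ gives $F_m(N'-B_i)\geq F_m(N'-B_i')$. Thus $B\leq B'$, and by Lemma~\ref{Lbox} we have $P=O^B_{B,W}$ and $O^B_{B',W'}\leqst Q$. It remains to show $O^B_{B,W}\leqst O^B_{B',W'}$.

These two distributions are the images, under the same increasing map, of $M_{F_m,W,\one}$ and $M_{F_m,W',\beta}$, where $\beta$ has $B_i$ entries equal to $B_i'/B_i$. By Lemma~\ref{Lsame}, it is enough to verify \eqref{Eleft} for this pair. Let $\tau$ be as in Lemma~\ref{Lconvex} with $F=F_m$ and $c=F_m(N)/F_m(N')$. For a set that contains $s_i$ boxes of colour $i$, condition \eqref{Eleft} reads
$$N-|s|-\tau\Big(N'-\sum_is_iB_i'/B_i\Big)\geq0.$$
The left side is concave in $s\in\prod_i[0,B_i]$. At the corners it is nonnegative by \eqref{EcL}, and so it is nonnegative everywhere.\qed

\section{Method 3: A Path of Urns}\label{S4}
For $N>N'$, it is the right tail condition in (c) that decides. We let the smaller urn grow continuously into the larger one and show that the expectation of a bounded increasing function $f$ on $\N_0^d$ decreases on the way.

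\subsection{The Derivative along a Path}
Treat white as colour $0$, put $B_0=W=N-|B|$, and let $(t)_k=t(t-1)\cdots(t-k+1)$. For a word $\omega$ over $\{0,\ldots,d\}$, let $\xi_j(k)$ be the number of letters $j$ among its first $k$ letters. The rational function
$$u(B,N)=\sum_{\omega\in\{0,\ldots,d\}^m}f\big(\xi_1(m),\ldots,\xi_d(m)\big)\,\frac{\prod_{j=0}^d(B_j)_{\xi_j(m)}}{(N)_m}$$
equals $\int f\,d\,\hyp_{B,W,m}$ when the parameters describe an urn. For a word of length $m-1$, write $y=(\xi_1(m-1),\ldots,\xi_d(m-1))$ and $y_0=m-1-|y|$, and put
$$c_i(y)=\frac{(W-y_0)(B_i-y_i)}{(N)_m}\prod_{j=0}^d(B_j)_{y_j}.$$
A dot denotes the derivative along a curve of parameters $(B,N)$.

\begin{lemma}\label{Lderiv}
We have
$$\dot u=\sum_{i=1}^d\ \sum_{\omega\in\{0,\ldots,d\}^{m-1}}\big(f(y+e_i)-f(y)\big)\,c_i(y)\,L_i(\omega),$$
where
$$L_i(\omega)=\sum_{k=0}^{m-1}\frac1{W-\xi_0(k)}\Big(\frac{\dot B_i}{B_i-\xi_i(k)}-\frac{\dot N}{N-k}\Big)$$
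and the fraction containing $\dot B_i$ is read as $0$ if $\dot B_i=0$.
\end{lemma}
\textbf{Proof.} On both sides, the coefficients of $\dot B_i$ and $\dot N$ are rational functions. It suffices to compare them for integers $B_0,\ldots,B_d>m$. Given the first $k$ draws, the next ball has colour $j$ with probability $\rho_{k,j}=(B_j-\xi_j(k))/(N-k)$. Let $V_{k,j}$ be the conditional expectation of $f$ given the first $k$ draws and this colour. The product rule and $\sum_{j=0}^d\dot\rho_{k,j}=0$ give
$$\dot u=\sum_{k=0}^{m-1}\sum_{i=1}^d\E\Big[\rho_{k,i}\Big(\frac{\dot B_i}{B_i-\xi_i(k)}-\frac{\dot N}{N-k}\Big)(V_{k,i}-V_{k,0})\Big].$$
The two urns left after drawing colour $i$ or colour $0$ share $N-k-2$ balls. The one further ball is white in the first and has colour $i$ in the second. Make the same remaining draws from both urns. If the further ball is drawn, the final counts agree. Otherwise they are $y+e_i$ and $y$, where $y$ belongs to the word $\omega$ formed by all draws except the $(k+1)$st.

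For given $\omega$, multiply the probability of its first $k$ letters, the factor $\rho_{k,i}$, and the probability that the remaining draws avoid the further ball and spell the rest of $\omega$. The denominators multiply to $(N)_m$. Colour $i$ contributes $(B_i)_{y_i+1}$ to the numerator, each colour $j\notin\{0,i\}$ contributes $(B_j)_{y_j}$, and white contributes
$$(W)_{\xi_0(k)}\,(W-\xi_0(k)-1)_{y_0-\xi_0(k)}=\frac{(W)_{y_0+1}}{W-\xi_0(k)}.$$
So the product is $c_i(y)/(W-\xi_0(k))$, as required.\qed

For $t\geq m$, let $R(t)=F_m(t)/F_m'(t)=1/\sum_{j<m}(t-j)^{-1}$.

\begin{lemma}\label{Lsign}
Let $W\geq m$ and $\dot N=R(N)$. Assume for each $i\in[d]$ that either $B_i\in\N_0$ and $\dot B_i=0$, or $B_i\geq m$ and $\dot B_i=R(B_i)$. Then $\dot u\leq0$.
\end{lemma}
\textbf{Proof.} The assumptions imply $c_i(y)\geq0$. Fix $i$ and $y$, and let $\E$ now denote the uniform average over the words of length $m-1$ with counts $y$. By Lemma~\ref{Lderiv}, it is enough to show $\E[L_i]\leq0$.

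The numbers $v_k=1/(W-\xi_0(k))$ increase with $k$ and lie in $[1/W,\,1/(W-y_0)]$. Put $Z=\sum_{k<m}\E[v_k]$, so that $Z\leq m/(W-y_0)$. Chebyshev's sum inequality gives
\begin{equation}\label{Echeb}
\sum_{k<m}\frac{\E[v_k]}{N-k}\geq\frac Z{mR(N)}.
\end{equation}
This suffices if $\dot B_i=0$. Otherwise $B_i\geq m$. Define probability weights on $\{0,\ldots,|y|\}$ by
$$\alpha_j=\frac1Z\sum_{k<m}\E\big[v_k\,1_{\{k-\xi_0(k)=j\}}\big].$$
The coloured letters cut the word into $|y|+1=m-y_0$ possibly empty white runs, whose lengths are exchangeable. The number of $k<m$ with $k-\xi_0(k)=j$ exceeds the length of run $j$ by one. Its mean is therefore $m/(m-y_0)$. Since $W\geq m$, we get
$$\alpha_j\geq\frac{W-y_0}{m}\cdot\frac1W\cdot\frac m{m-y_0}\geq\frac1m\quad\mbox{for }j=0,\ldots,|y|.$$
So $\alpha$ is stochastically smaller than the uniform distribution on $\{0,\ldots,m-1\}$. Using $\xi_i(k)\leq k-\xi_0(k)$, we conclude that
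$$\sum_{k<m}\E\Big[\frac{v_k}{B_i-\xi_i(k)}\Big]\leq Z\sum_j\frac{\alpha_j}{B_i-j}\leq\frac Z{mR(B_i)}.$$
Together with \eqref{Echeb}, this gives $\E[L_i]\leq Z/m-Z/m=0$.\qed

\subsection{Proof of Theorem~\ref{T1}(c) for $N>N'$}
Let $I=\{i:B_i>B_i'\}$. By \eqref{EcR}, we have $B_i'\geq m$ for $i\in I$. For $i\notin I$, paint $B_i'-B_i$ balls of colour $i$ in the second urn white. This makes $Q$ stochastically smaller and preserves \eqref{EcR}, which is the only tail condition we use. Hence we may assume $B_i'=B_i$ for $i\notin I$.

For $0\leq t\leq t_1:=\log(F_m(N)/F_m(N'))$, put
$$N(t)=F_m^{-1}\big(e^tF_m(N')\big),\qquad B_i(t)=B_i\wedge F_m^{-1}\big(e^tF_m(B_i')\big)\quad\mbox{for }i\in I,$$
and $B_i(t)=B_i$ for $i\notin I$. This continuous curve starts at $(B',N')$, and by \eqref{EcR} it ends at $(B,N)$. Except at finitely many times, it has derivatives as in Lemma~\ref{Lsign}.

It remains to check that $W(t)\geq m$. The function $s\mapsto R(s)/s$ is increasing and $B_i(t)\leq N(t)$. So every ratio $B_i(t)/N(t)$ decreases, and
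$$W(t)=N(t)\big(1-|B(t)|/N(t)\big)\geq W'\geq m.$$
Lemma~\ref{Lsign} now gives $u(B,N)\leq u(B',N')$ for every bounded increasing $f$. That is, $P\leqst Q$.\qed

\section{Method 4: Geometric Means}\label{S5}
We compare a multinomial distribution with a sum of independent trials whose laws differ, and then split off one colour at a time. For $d=1$, the following lemma is contained in \cite{PS,Ma}.

\begin{lemma}\label{Lgeo}
Let $\pi^1,\ldots,\pi^m\in[0,1]^d$ with $|\pi^k|\leq1$, and put $\gamma_i=(\pi_i^1\cdots\pi_i^m)^{1/m}$. Then $|\gamma|\leq1$ and
$$b_{m,\gamma}\leqst b_{1,\pi^1}*\cdots*b_{1,\pi^m}.$$
\end{lemma}
\textbf{Proof.} The inequality of arithmetic and geometric means gives $|\gamma|\leq1$. First let $m=2$ and call the two distributions $P$ and $Q$. Let $U$ be increasing with $0\notin U$, and put $S=\{i:e_i\in U\}$. Then $U$ is the disjoint union of $V=\{x:x(S)\geq1\}$ and a set of points with $|x|\geq2$. By the Cauchy--Schwarz inequality,
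$$\gamma(S)+\sqrt{(1-\pi^1(S))(1-\pi^2(S))}\leq1,$$
so $P(V)\leq Q(V)$. Furthermore, $P$ and $Q$ have equal mass at $2e_i$. At $e_i+e_j$, $i\neq j$, their masses are $2\gamma_i\gamma_j\leq\pi_i^1\pi_j^2+\pi_j^1\pi_i^2$. Hence $P(U)\leq Q(U)$.

For $m>2$, discard the coordinates with $\gamma_i=0$. Among the vectors $\log\pi^k$, choose two at maximal Euclidean distance $\varrho$ and replace both by their midpoint. By the case $m=2$, the convolution decreases stochastically. The centroid $\log\gamma$ is unchanged, and the sum of the squared distances to it drops by $\varrho^2/2$. Under iteration, $\varrho$ must tend to $0$. So the convolutions converge to $b_{m,\gamma}$.\qed

\textbf{Proof of Theorem~\ref{T1}(e).} We use induction on $d$, for all sample sizes at once. If $B_i<m$, then $p_i=0$ and we may paint colour $i$ white. So let $B_i\geq m$ for all $i$. Since $F_m(B_i)/F_m(N)\leq(B_i/N)^m$, we may increase $p$ until equality holds in \eqref{EeR} for all $i$, keeping $|p|\leq1$.

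Let $Y\sim Q$, $L=N-B_d$ and $\kappa=(F_m(L)/F_m(N))^{1/m}$. By Vatutin and Mikhailov \cite{VM}, the hypergeometric variable $Y_d$ is distributed as a sum of $m$ independent Bernoulli variables. The product of their success probabilities is $Q(x_d=m)=p_d^m$, and that of their failure probabilities is $Q(x_d=0)=\kappa^m$. Lemma~\ref{Lgeo} in dimension two gives a coupling
$$(X_d,K)\leq(Y_d,m-Y_d)\quad\mbox{with}\quad(X_d,K)\sim b_{m,(p_d,\kappa)}.$$
This settles $d=1$.

For $d\geq2$ we have $L\geq B_1\geq m$, so $\kappa>0$. Put $\tilde B=(B_1,\ldots,B_{d-1})$ and $\tilde p_i=p_i/\kappa$ for $i<d$. Then $\tilde p_i$ is the geometric mean of the numbers $(B_i-j)/(L-j)$, $0\leq j<m$, which decrease in $j$. Hence
$$\tilde p_i^{\,k}\leq\binom{B_i}k\Big/\binom Lk\quad\mbox{for }1\leq k\leq m,$$
and in particular $|\tilde p|\leq1$. The induction hypothesis and $K\leq m-Y_d$ give
$$b_{K,\tilde p}\leqst\hyp_{\tilde B,W,K}\leqst\hyp_{\tilde B,W,m-Y_d}.$$
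Given $(X_d,K,Y_d)$, choose $(X_i)_{i<d}\leq(Y_i)_{i<d}$ with the two outer distributions. Then $X\sim b_{m,p}$, $Y\sim\hyp_{B,W,m}$ and $X\leq Y$.\qed

\section{Method 5: Turning Points of the Likelihood Ratio}\label{S6}
Here $d=1$. The side conditions in \cite{KM} ensure that the likelihood ratio turns at most once. Without them it turns at most twice, which accounts for the one extra inequality.
\medskip

\textbf{Proof of Theorem~\ref{T3}.} The conditions are clearly necessary, so assume that they hold. Let $\{a_1,\ldots,b_1\}$ and $\{a_2,\ldots,b_2\}$ be the supports of $P_1=P$ and $P_2=Q$. By \eqref{Eends}, $a_1\leq a_2$ and $b_1\leq b_2$. The case $b_1\leq a_2$ is trivial, so let $a_2<b_1$. For $a_i\leq k<b_i$ we have
$$\frac{P_i(\{k+1\})}{P_i(\{k\})}=\frac{A_i(k)}{(k+1)\,C_i(k)}.$$
For $\hyp_{B,W,m}$, take $A_i(k)=(B-k)(m-k)$ and $C_i(k)=W-m+1+k$. For $b_{n,p}$, take $A_i(k)=p(n-k)$ and $C_i(k)=1-p$. The polynomial $\Delta=A_1C_2-A_2C_1$ has degree at most two, since any cubic terms cancel.

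Consider $\ell(k)=P(\{k\})/Q(\{k\})\in[0,\infty]$ for $a_1\leq k\leq b_2$. For $a_2\leq k<b_1$, the increment $\ell(k+1)-\ell(k)$ has the sign of $\Delta(k)$. There are at most two other changes of $\ell$. If $a_1<a_2$, it drops from $\infty$ at $k=a_2-1$, where $C_2(k)=0$. If $b_1<b_2$, it drops to $0$ at $k=b_1$, where $A_1(k)=0$. In both cases $\Delta(k)=-A_2(k)C_1(k)<0$. So $\ell$ changes direction at most twice, and its domain consists of three consecutive, possibly degenerate, intervals of monotonicity.

\emph{Case 1.} $\ell$ increases, decreases and increases. By \eqref{Eends}, $\ell\geq1$ on the first interval and $\ell\leq1$ on the last. So no negative value of $\delta$ precedes a positive one.

\emph{Case 2.} $\ell$ decreases, increases and decreases. Then the blocks of equal sign of $\delta$, with zeros omitted, form a subsequence of $+,-,+,-$.

We have to show that $G(k)=\sum_{j\leq k}\delta(j)$ is nonnegative. Note that $G(-1)=G(b_2)=0$. If $k_0$ does not exist, then $G$ first increases and then decreases, so $G\geq0$. If $k_0$ exists, we are in Case 2 and $k_0$ ends the first negative block. Then $G$ first increases and then decreases on each of $\{-1,\ldots,k_0\}$ and $\{k_0,\ldots,b_2\}$. As $G(k_0)\geq0$ by \eqref{Emiddle}, again $G\geq0$.\qed

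\end{document}
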